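\documentclass[12pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\twThom}{\mathrm{M}^{\mathrm{tw}}\mathrm{O}}
\DeclareMathOperator{\MSO}{MSO}
\DeclareMathOperator{\BSO}{BSO}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\supp}{supp}

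\title{A Short Proof of the Realisability Theorems for Twisted Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Grant, Jung and Schutte characterised the cohomology classes with twisted integer coefficients that are dual to submanifolds, and derived an obstruction to realisability in the form of a twisted Steenrod cube.
    We give short proofs of both theorems.
    The first needs only a Gauss map and a perturbation of a section of a vector bundle.
    For the second, we observe that three times the obstruction cocycle is the coboundary of a cochain representing a first Pontryagin class, which exhibits the obstruction directly as a Bockstein.
    Neither parametrised homotopy theory nor Postnikov towers are required.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Thom \cite{Thom54} showed that an integral homology class of codimension $n$ in a closed oriented manifold is carried by an oriented submanifold exactly when its dual is pulled back from the Thom class of $\MSO(n)$.
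For $n\ge3$ he identified the first obstruction as the Steenrod cube $\St^5_3$.
In a non-orientable manifold the dual class has twisted coefficients, so these results do not apply.

Prompted by a question of Zhenhua Liu, Grant, Jung and Schutte \cite{GJS} extended both results to all local systems of integers.
Earlier work in this direction includes Atiyah's bordism groups twisted by a double cover \cite{Atiyah61} and Cruickshank's comparison of twisted cobordism with equivariant homotopy theory \cite{Cruickshank99}.
The proof in \cite{GJS}, which is the only one we know of, first classifies twisted cobordism classes of submanifolds by parametrised homotopy classes, and compares these with cohomology through twisted Umkehr maps.
It then takes homotopy orbits of an equivariant Postnikov tower of $\MSO(n)$.
The purpose of this note is to show that all of these steps can be bypassed.

\subsection{Main results}

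Throughout, $X$ is a closed connected smooth $(n+k)$-manifold with $n\ge1$, and $\cA$ is the local system of integers classified by a continuous map $p\colon X\to\RR P^\infty$.
We write $\Or$ for the orientation system of a manifold or vector bundle.
A class $\alpha\in H^n(X;\cA)$ is \emph{realisable} if there are a closed $k$-dimensional submanifold $i\colon M\hookrightarrow X$ and an isomorphism $\Or_M\cong i^*(\cA\otimes\Or_X)$ for which
\[
    i_*[M]_\tw=\alpha\cap[X]_\tw\in H_k(X;\cA\otimes\Or_X).
\]
Here $[M]_\tw$ and $[X]_\tw$ are the twisted fundamental classes.
The twisted Thom space $\twThom(n)$, its Thom class $u$ and the operation $\St^5_{3,\tw}$ are recalled in Section~\ref{sec:prelims}.
We prove the following statements, which are Theorems~1.1 and~1.2 of \cite{GJS}.

\begin{theorem}\label{thm:criterion}
    A class $\alpha\in H^n(X;\cA)$ is realisable if and only if $\alpha=f^*u$ for some map $f\colon X\to\twThom(n)$ over $\RR P^\infty$.
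\end{theorem}

\begin{theorem}\label{thm:cube}
    Let $\alpha\in H^n(X;\cA)$.
    \begin{enumerate}[label=\upshape{(\roman*)}]
        \item If $n\le2$, then $\alpha$ is realisable.
        \item Let $n\ge3$. If $\alpha$ is realisable, then $\St^5_{3,\tw}(\alpha)=0$ in $H^{n+5}(X;\cA)$. The converse holds when $\dim X\le n+5$.
    \end{enumerate}
\end{theorem}

Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:realisability}.
Away from the section at infinity, a map to $\twThom(n)$ is a vector bundle together with a section.
Perturbing only the section does not move the map to $\RR P^\infty$, so ordinary transversality is enough.
In the other direction, the Gauss map gives a formula for $f$.

Theorem~\ref{thm:cube} is proved in Section~\ref{sec:obstruction} by building $f$ one skeleton at a time.
The first obstruction takes values in $\pi_{n+4}(\MSO(n))$, which the Pontryagin number identifies with $3\ZZ$.
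Consequently the obstruction cocycle is $\frac13\delta z'$, where $z'$ represents $f^*(up_1)$ on the $(n+4)$-skeleton.
By Wu's formula, $z'$ reduces mod $3$ to the first Steenrod power of $\alpha$.
So the obstruction is the twisted Steenrod cube by the very definition of the Bockstein.

The ingredients are classical.
The collapse map and the homotopy groups of $\MSO(n)$ are due to Thom, and the use of characteristic numbers to control obstructions in bordism is familiar from Conner and Floyd \cite{ConnerFloyd64}.
We include the part of Thom's computation that we need, and we do not assume his $k$-invariant.
From \cite{GJS} we take only definitions and the statements to be proved.
That paper also contains a cobordism classification and examples of non-realisable classes, which we neither use nor reprove.

\section{Preliminaries}\label{sec:prelims}

\subsection{The twisted Steenrod cube}\label{subsec:cube}

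Let $\ZZ_2$ act antipodally on $S^\infty$ and by negation on $\ZZ$, and put $\cL=S^\infty\times_{\ZZ_2}\ZZ$.
A space $Y$ with a map $p\colon Y\to\RR P^\infty$ carries the local system $\cA=p^*\cL$ and the double cover
\[
    \widetilde Y=\{(y,e)\in Y\times S^\infty\mid p(y)=[e]\}.
\]
A point $(y,e)$ of $\widetilde Y$ selects the generator $[e,1]$ of $\cA_y$, so $\cA$ is trivialised on $\widetilde Y$.

The cochains of $Y$ with values in $\cA/3$ are the mod $3$ cochains of $\widetilde Y$ that are negated by the deck transformation.
As $2$ is invertible mod $3$, it follows that pullback identifies $H^*(Y;\cA/3)$ with the $(-1)$-eigenspace of $H^*(\widetilde Y;\ZZ_3)$.
The Steenrod power $P^1$ is additive and natural, so it restricts to a natural operation $\cP^1$ on $H^*(Y;\cA/3)$.
This is the only operation that pulls back to $P^1$, and so it is Gitler's twisted power \cite{Gitler63}.
By definition,
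\[
    \St^5_{3,\tw}=\beta\,\cP^1\rho,
\]
where $\rho$ and $\beta$ are the reduction and the Bockstein of $0\to\cA\xrightarrow{3}\cA\to\cA/3\to0$.

\subsection{The twisted Thom space}

Let $\tilde\gamma\to\BSO(n)$ be the tautological bundle.
Its points are triples $(P,o,v)$ consisting of an $n$-plane $P\subset\RR^\infty$, an orientation $o$ of $P$ and a vector $v\in P$.
The involution $(P,o,v)\mapsto(P,-o,v)$ extends to the Thom space $\MSO(n)=\tilde\gamma\cup\{\infty\}$.
We use the model of \cite[\S4.3]{GJS}, namely
\[
    \twThom(n)=S^\infty\times_{\ZZ_2}\MSO(n).
\]
This is a fibre bundle over $\RR P^\infty$ with a section at infinity.
We continue to write $\cL$ for the pullback of $\cL$ to it.

The complement of the section at infinity is the vector bundle $\gamma=S^\infty\times_{\ZZ_2}\tilde\gamma$ over $B=S^\infty\times_{\ZZ_2}\BSO(n)$.
Matching $o$ with $[e,1]$ identifies $\Or_\gamma$ with $\cL|_B$.
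The Thom class of $\gamma$ is therefore an element
\[
    u\in H^n(\gamma,\gamma-B;\cL)\cong H^n\bigl(\twThom(n),\twThom(n)-B;\cL\bigr).
\]
Since $\twThom(n)-B$ deformation retracts to the section at infinity, this is the class $u_n^\tw$ of \cite{GJS}.
Let $up_1$ be the image of the Pontryagin class $p_1(\gamma)\in H^4(B;\ZZ)$ under the Thom isomorphism.
We use the same symbols for the images of $u$ and $up_1$ in absolute cohomology.

On the double cover $S^\infty\times\MSO(n)\simeq\MSO(n)$, these classes become the usual Thom class $U$ and the class $Up_1$.
Wu's formula \cite[Theorem~19.7]{MilnorStasheff74} states that $P^1\rho(U)=\rho(Up_1)$.
By Subsection~\ref{subsec:cube}, it follows that
\begin{equation}\label{eq:wu}
    \cP^1\rho(u)=\rho(up_1)\in H^{n+4}(\twThom(n);\cL/3).
\end{equation}

\subsection{Classical computations}

The homotopy groups in the next lemma were found by Thom \cite[\S\S II.8--II.9]{Thom54}, and we compute them by his method.

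\begin{lemma}\label{lem:MSO}
    The space $\MSO(n)$ is $(n-1)$-connected, and evaluation of $U$ is an isomorphism $\pi_n(\MSO(n))\to\ZZ$. Moreover:
    \begin{enumerate}[label=\upshape{(\roman*)}]
        \item if $n\le2$, then $\pi_j(\MSO(n))=0$ for all $j>n$;
        \item if $n\ge3$, then $\pi_j(\MSO(n))=0$ for $n<j<n+4$, and evaluation of $Up_1$ is an isomorphism $\pi_{n+4}(\MSO(n))\to3\ZZ$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    We have $\MSO(1)\simeq S^1$ and $\MSO(2)\simeq\CC P^\infty$, which settles $n\le2$.
    Let $n\ge3$.
    The cells of $\MSO(n)$ other than $\infty$ have dimension at least $n$, so the first sentence follows from the Thom and Hurewicz isomorphisms.

    Represent $U$ by an inclusion of $\MSO(n)$ into $K=K(\ZZ,n)$, and let $\iota$ be the fundamental class of $K$.
    For each prime $\ell$ we examine the restriction map on reduced mod $\ell$ cohomology in degrees at most $n+5$.
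    The bases for $K$ are those of Serre \cite{Serre53} and Cartan \cite{Cartan54}.
    \begin{itemize}[leftmargin=*]
        \item For $\ell=2$, a basis for $K$ consists of $\iota$, the classes $\Sq^j\iota$ with $2\le j\le\min(n,5)$, and $\iota\Sq^2\iota$ if $n=3$.
        These restrict to the distinct monomials $U$, $Uw_j$ and $Uw_2w_3$ of $U\cdot\ZZ_2[w_2,\dots,w_n]$.
        The only monomial of degree at most $n+4$ that is missed is $Uw_2^2$.
        \item For $\ell\ge5$, a basis for $\MSO(n)$ consists of $U$, $Up_1$, and $U^2$ if $n=4$.
        A basis for $K$ consists of $\iota$, and $\iota^2$ if $n=4$.
        Restriction is injective and misses only $Up_1$.
        \item For $\ell=3$, the bases are as for $\ell\ge5$, except that $K$ has the further classes $P^1\iota$ and $\rho\beta P^1\iota$.
        The first restricts to $Up_1$ by Wu's formula, and the second to zero.
    \end{itemize}
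    Thus, for every $\ell$, the group $H^j(K,\MSO(n);\ZZ_\ell)$ is zero for $j\le n+4$ and one-dimensional for $j=n+5$.
    The integral homology groups of the pair are finitely generated, so they vanish for $j\le n+4$ and equal $\ZZ$ for $j=n+5$.
    By the relative Hurewicz theorem, the same holds for its homotopy groups.
    Since $\pi_j(\MSO(n))\cong\pi_{j+1}(K,\MSO(n))$ for $j>n$, we obtain the stated vanishing and $\pi_{n+4}(\MSO(n))\cong\ZZ$.

    It remains to show that the values of $Up_1$ on spheres form the subgroup $3\ZZ$.
    The class $U$ pulls back to zero on $S^{n+4}$, so all values are divisible by $3$ by Wu's formula.
    Sending a line to its orthogonal projection embeds $\CC P^2$ in the $7$-sphere of Hermitian $3\times3$ matrices of trace $1$ and norm $1$, and hence in $S^{n+4}$.
    The normal bundle has Pontryagin number $-p_1[\CC P^2]=-3$, so $Up_1$ takes the value $\pm3$ on the collapse map $S^{n+4}\to\MSO(n)$.
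\end{proof}

\section{Thom classes and realisability}\label{sec:realisability}

\subsection{Thom classes of submanifolds}

Let $M\subset X$ be a closed submanifold of codimension $n$, and identify its normal bundle $\nu$ with an open tubular neighbourhood.
Excision and the Thom isomorphism with local coefficients \cite{Thom52} give
\[
    H^n(X,X-M;\cA)\cong H^0(M;\cA\otimes\Or_\nu).
\]
In particular, an element of this group is determined by its restrictions to the groups $H^n(\nu_x,\nu_x-0;\cA)\cong\ZZ$ for $x\in M$.
We call it a \emph{Thom class of $M$} if all these restrictions are generators.
The following reformulation is standard.

\begin{lemma}\label{lem:thomclass}
    A class in $H^n(X;\cA)$ is realisable if and only if it is the image of a Thom class of some closed submanifold $M$ of codimension $n$.
\end{lemma}

\begin{proof}
    Poincar\'e--Lefschetz duality gives an isomorphism
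    \[
        H^n(X,X-M;\cA)\cong H_k(M;\cA\otimes\Or_X),
    \]
    under which the map to $H^n(X;\cA)\cong H_k(X;\cA\otimes\Or_X)$ becomes $i_*$.
    It suffices to see that Thom classes correspond to the images of $[M]_\tw$ under isomorphisms $\Or_M\cong(\cA\otimes\Or_X)|_M$.
    Both groups split over the components of $M$, so let $M$ be connected.
    Since $\Or_X|_M\cong\Or_M\otimes\Or_\nu$, classes of either kind exist exactly when $\cA|_M\cong\Or_\nu$.
    In that case both groups are infinite cyclic, and on each side the classes in question are the two generators.
\end{proof}

\subsection{The realisability condition}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
    Suppose that $\alpha$ is the image of a Thom class $t$ of $M$.
    Embed $X$ in some $\RR^N$, so that each $\nu_x\subset T_xX$ is an $n$-plane in $\RR^N$.
    Let $(y,e)\in\widetilde X$, where $y$ is the point of the tubular neighbourhood given by $v\in\nu_x$.
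    The generator $[e,1]$ of $\cA_y$ trivialises $\cA$ over the fibre $\nu_x$, and so turns $t|_{\nu_x}$ into an orientation $o(y,e)$ of $\nu_x$.
    This orientation varies continuously and satisfies $o(y,-e)=-o(y,e)$.
    Hence
    \[
        f(y)=
        \begin{cases}
            \bigl[e,(\nu_x,o(y,e),v)\bigr] & \text{if $y$ lies in the tubular neighbourhood,}\\
            [e,\infty] & \text{otherwise,}
        \end{cases}
    \]
    does not depend on the choice of $e$ above $p(y)$.
    It defines a map over $\RR P^\infty$, which is continuous because $|v|\to\infty$ as $y$ approaches the frontier of the neighbourhood.
    We have $f^{-1}(B)=M$, and by the choice of $o$ the relative class $f^*u$ agrees with $t$ on every $\nu_x$.
    Thus it equals $t$, and its image in $H^n(X;\cA)$ is $\alpha$.

    Conversely, suppose that $\alpha=f^*u$.
    On the open set $V=f^{-1}(\gamma)$, the map $f$ consists of a map $g\colon V\to B$ and a section $s$ of $E=g^*\gamma$.
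    Give $E$ a smooth structure and a metric \cite[Chapter~4]{Hirsch76}.
    The zero set $f^{-1}(B)$ of $s$ is compact, so there is a compactly supported function $\lambda\colon V\to[0,1]$ equal to $1$ on an open neighbourhood $W$ of it.
    Choose $\varepsilon>0$ with $|s|\ge\varepsilon$ on the compact set $\supp\lambda-W$.
    Choose a smooth section $s'$, transverse to the zero section, with $|s'-s|<\varepsilon$ on $\supp\lambda$.
    The sections
    \[
        s_\tau=s+\tau\lambda(s'-s),\qquad 0\le\tau\le1,
    \]
    define a homotopy $f_\tau$ of $f$ which is stationary outside $\supp\lambda$.
    It is a homotopy over $\RR P^\infty$, because $g$ does not change.

    The section $s_1$ has no zeros outside $W$ and equals $s'$ on $W$.
    So $M=f_1^{-1}(B)$ is a closed smooth submanifold of codimension $n$.
    By transversality, $s_1$ has local degree $\pm1$ on each normal fibre, which means that $f_1^*u\in H^n(X,X-M;\cA)$ is a Thom class of $M$.
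    Its image in $H^n(X;\cA)$ is $f^*u=\alpha$, and Lemma~\ref{lem:thomclass} applies.
\end{proof}

\section{The first obstruction}\label{sec:obstruction}

\subsection{Generalities on obstruction cocycles}

Triangulate $X$, and write $X^j$ for the $j$-skeleton and $C^*$ for simplicial cochains.
Maps to $\twThom(n)$ over $\RR P^\infty$ are the same as sections of the bundle $p^*\twThom(n)\to X$.
Its fibre $\MSO(n)$ is a simple space, so the $j$-th homotopy groups of the fibres form a local system $\Pi_j$ on $X$.
A section $f$ over $X^j$ has an obstruction cocycle $c(f)\in C^{j+1}(X;\Pi_j)$, whose value on a simplex $\sigma$ is the homotopy class of $f|_{\partial\sigma}$ in the fibre.
We use two facts from \cite[\S\S32--34]{Steenrod51}:
\begin{enumerate}[(a)]
    \item if $c(f)=0$, then $f$ extends over $X^{j+1}$;
    \item if $c(f)$ is a coboundary, then $f|_{X^{j-1}}$ extends over $X^{j+1}$.
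\end{enumerate}

A class $w\in H^j(\twThom(n);\cL)$ can be evaluated on spheres in the fibres.
This defines a morphism of local systems $h_w\colon\Pi_j\to\cA$.

\begin{lemma}\label{lem:coboundary}
    Let $f$ be a section over $X^j$, and let $z\in C^j(X;\cA)=C^j(X^j;\cA)$ represent $f^*w\in H^j(X^j;\cA)$.
    Then $h_w\,c(f)=\delta z$ in $C^{j+1}(X;\cA)$.
\end{lemma}

\begin{proof}
    Over a $(j+1)$-simplex $\sigma$, the system $\cA$ is trivial and the bundle is $\sigma\times\MSO(n)$, on which $w$ is pulled back from the second factor.
    So both cochains take the value $\langle f^*w,[\partial\sigma]\rangle$ on $\sigma$.
\end{proof}

\subsection{The Steenrod cube as an obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
    If $\alpha$ is realisable, then $\alpha=f^*u$ by Theorem~\ref{thm:criterion}, and \eqref{eq:wu} gives
    \[
        \St^5_{3,\tw}(\alpha)=\beta\rho\,f^*(up_1)=0.
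    \]

    For the remaining assertions we construct a section $f$ over $X$ with $f^*u=\alpha$, and then apply Theorem~\ref{thm:criterion}.
    Let $z\in C^n(X;\cA)$ be a cocycle representing $\alpha$.
    By Lemma~\ref{lem:MSO}, the morphism $h_u\colon\Pi_n\to\cA$ is an isomorphism.
    Let $f$ be the section at infinity over $X^{n-1}$, and extend it over each $n$-simplex $\sigma$ by a map $(\sigma,\partial\sigma)\to(\MSO(n),\infty)$ on which $u$ takes the value $z(\sigma)$.
    Then $z$ represents $f^*u$ on $X^n$, and Lemma~\ref{lem:coboundary} gives $h_u\,c(f)=\delta z=0$.
    Hence $f$ extends over $X^{n+1}$.
    Restriction to $X^n$ is injective on $H^n$, so every section over a larger skeleton that agrees with $f$ on $X^n$ pulls $u$ back to the restriction of $\alpha$.

    If $n\le2$, then $\Pi_j=0$ for $j>n$ by Lemma~\ref{lem:MSO}\,(i).
    So $f$ extends over $X$, which proves (i).

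    Let $n\ge3$.
    By Lemma~\ref{lem:MSO}\,(ii), the section $f$ extends over $X^{n+4}$, and $\frac13h_{up_1}$ is an isomorphism $\Pi_{n+4}\cong\cA$.
    We use this isomorphism to regard the next obstruction $c(f)$ as an element of $C^{n+5}(X;\cA)$.
    Let $z'\in C^{n+4}(X;\cA)$ represent $f^*(up_1)$ on $X^{n+4}$.
    Lemma~\ref{lem:coboundary} now reads
    \begin{equation}\label{eq:key}
        3\,c(f)=\delta z'.
    \end{equation}
    Thus $z'$ reduces mod $3$ to a cocycle on $X$, whose class $y\in H^{n+4}(X;\cA/3)$ satisfies $\beta y=[c(f)]$.
    By \eqref{eq:wu}, the restriction of $y$ to $X^{n+4}$ is
    \[
        \rho f^*(up_1)=\cP^1\rho f^*u=\cP^1\rho(\alpha)|_{X^{n+4}}.
    \]
    Restriction to $X^{n+4}$ is injective on $H^{n+4}$, so $y=\cP^1\rho(\alpha)$, and therefore
    \begin{equation}\label{eq:obstruction}
        [c(f)]=\St^5_{3,\tw}(\alpha).
    \end{equation}
    If this class vanishes, then by (b) the restriction of $f$ to $X^{n+3}$ extends over $X^{n+5}$.
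    When $\dim X\le n+5$ this skeleton is all of $X$, which proves (ii).
\end{proof}

\begin{remark}
    The identity \eqref{eq:obstruction} holds whatever the dimension of $X$, and its proof applies to any simplicial complex.
    Comparing with Thom's $k$-invariant on the double cover would determine $[c(f)]$ only up to an element of order $2$.
    Equation \eqref{eq:key} shows that no such term occurs.
\end{remark}

\section{An application: Classes of dimension at most five}

On a closed manifold, the condition in the converse part of Theorem~\ref{thm:cube}\,(ii) is always satisfied.
For $\cA=\Or_X$, the resulting statement is implicit in the discussion at the end of \cite[\S6]{GJS}.

\begin{corollary}
    If $k\le5$, then every class in $H^n(X;\cA)$ is realisable.
    In particular, every class in $H_k(X;\ZZ)$ is then carried by an oriented submanifold, whether or not $X$ is orientable.
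\end{corollary}

\begin{proof}
    The group $H^{n+5}(X;\cA)\cong H_{k-5}(X;\cA\otimes\Or_X)$ is $0$, $\ZZ$ or $\ZZ_2$, while the image of $\beta$ is annihilated by $3$.
    So $\St^5_{3,\tw}(\alpha)=0$ for every $\alpha$, and Theorem~\ref{thm:cube} applies.
    For the second assertion, take $\cA=\Or_X$.
\end{proof}

\end{document}
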